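# A short proof of the bounded symbol theorem for truncated Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Looi recently proved that if every bounded truncated Toeplitz operator on a model space $K_\theta$ has a bounded symbol, then $\theta$ is one-component. We give a one-page proof, using one identity between reproducing kernels and two Taylor coefficients. It yields a stronger conclusion: the sets $\{|\theta|<r\}$ are hyperbolically convex for $r$ near $1$. We also give an elementary proof of the opposite implication, which is due to Baranov, Bessonov and Kapustin.

## 1. Introduction

Let $\theta$ be a nonconstant inner function on the unit disk $\mathbb D$, and let $m$ be normalized Lebesgue measure on $\mathbb T=\partial\mathbb D$. Let $P_\theta$ be the orthogonal projection of $L^2$ onto $K_\theta=H^2\ominus\theta H^2$. Norms without a subscript are $L^2$ norms or operator norms.

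A *symbol* $\varphi\in L^2$ defines the truncated Toeplitz operator $A_\varphi f=P_\theta(\varphi f)$ on the dense subspace $K_\theta\cap H^\infty$. Let $\mathcal T(\theta)$ be the space of those $A_\varphi$ that extend boundedly to $K_\theta$, and put
$$\beta(A)=\inf\{\|\varphi\|_\infty : A_\varphi=A\}.$$

On $\mathbb T$ write $\tilde f=\theta\bar z\bar f$. A function $f\in H^2$ belongs to $K_\theta$ if and only if $\tilde f\in H^2$. The reproducing kernel of $K_\theta$ at $a\in\mathbb D$ and its conjugate are
$$k_a(z)=\frac{1-\overline{\theta(a)}\theta(z)}{1-\bar az},\qquad \tilde k_a(z)=\frac{\theta(z)-\theta(a)}{z-a}.$$
Both have squared norm $D(a)=(1-|\theta(a)|^2)/(1-|a|^2)$. Hence the rank-one operator
$$R_af=\frac{f(a)}{D(a)}\,\tilde k_a$$
has norm one. The *hyperbolic derivative* of $\theta$ is $q(a)=|\theta'(a)|/D(a)$.

For $0<r<1$ put $\Omega_r=\{z\in\mathbb D:|\theta(z)|<r\}$. This set is nonempty, since otherwise $1/\theta$ would also be inner. Following Cohn [4], $\theta$ is called *one-component* if some $\Omega_r$ is connected. A subset of $\mathbb D$ is *hyperbolically convex* if it contains the hyperbolic geodesic segment between any two of its points.

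**Theorem.** *For every nonconstant inner function $\theta$, the following are equivalent:*

- (i) *$\theta$ is one-component;*
- (ii) *every operator in $\mathcal T(\theta)$ has a bounded symbol;*
- (iii) *$B:=\sup_{a\in\mathbb D}\beta(R_a)<\infty$;*
- (iv) *$\Omega_r$ is hyperbolically convex for all $r$ sufficiently close to $1$.*

*More precisely, under (iii), $\Omega_r$ is hyperbolically convex whenever $1-r^2<1/(2B^2)$.*

### Previous results

Sarason [10] asked whether (ii) always holds. Baranov, Chalendar, Fricain, Mashreghi and Timotin [3] showed that it does not, and conjectured that (i) and (ii) are equivalent. Baranov, Bessonov and Kapustin [2, Corollary 2.5] proved (i)⇒(ii), using an embedding theorem of Aleksandrov [1].

The equivalence of (i), (ii) and (iii) was proved in October 2026 by Ma [8, Theorem 1.1] and by Looi [7, Theorem 1.1]. Both quote [2] for (i)⇒(ii). Both prove (iii)⇒(i) in two steps.

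1. *Condition (iii) keeps $q$ away from zero where $|\theta|$ is near $1$.* Both authors first move $a$ to the origin by a unitary change of model space. Ma then constructs two inner divisors from angularly separated parts of the zeros and singular measure. Looi's argument is the shortest I know. It uses the description of all symbols of the zero operator to compute the least $L^2$ norm of a symbol of $R_0$.

2. *Such a bound on $q$ makes $\Omega_r$ connected.* Both authors construct a retraction of $\mathbb D$ onto a closed sublevel set. Ma continues inverse branches, and Looi integrates the vector field $-\theta/\theta'$. One has to show that the trajectories do not escape from the disk and that the resulting map is continuous.

### What is new

We keep the idea of Ma and Looi of passing through $q$, and simplify both steps.

- The first step becomes one application of the Cauchy–Schwarz inequality, directly at the point $a$ (Lemma 1). The resulting estimate is Looi's [7, Proposition 2.1] up to a factor of at most $2$. Its proof needs no change of model space, no factorization of $\theta$, no description of null symbols and no extremal problem.

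- The second step is replaced by a look at the point where $|\theta|$ is largest on a geodesic segment (Lemma 2). No flow, path lifting or retraction is needed. This also gives (iv), which to my knowledge is a new characterization of one-component inner functions.

These two lemmas form Section 2. A reader who quotes [2] for (i)⇒(ii), as the earlier proofs do, can stop there. Section 3 proves that implication too, without embedding theorems or Clark measures. Section 4 recovers Ma's quantitative bound in a few lines.

Beyond textbook facts, we use only two results of Sarason: $\mathcal T(\theta)$ is closed in the operator norm [10, Theorem 4.2], and $R_a\in\mathcal T(\theta)$, with symbol $\theta/(D(a)(z-a))$ [10, Theorem 5.1].

## 2. Bounded symbols force convex sublevel sets

**Lemma 1.** *If $\varphi\in L^\infty$ is a symbol of $R_a$, then*
$$1-q(a)^2\le\|\varphi\|_\infty^2\,\bigl(1-|\theta(a)|^2\bigr).$$

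*Proof.* Write $\alpha=\theta(a)$, $k=k_a$, $D=D(a)$ and $b=(z-a)/(1-\bar az)$. Since $\langle\tilde k,k\rangle=\theta'(a)$, the component of $k$ orthogonal to $\tilde k$ is
$$f=k-\frac{\overline{\theta'(a)}}{D}\,\tilde k,\qquad\text{and}\qquad \|f\|^2=\langle f,k\rangle=f(a)=D\bigl(1-q(a)^2\bigr).$$
The function $\tilde f=\tilde k-\theta'(a)k/D$ vanishes at $a$. Hence $\widetilde{bf}=\tilde f/b\in H^2$, so $bf\in K_\theta$. Moreover $R_a(bf)=0$, because $b(a)=0$.

On $\mathbb T$ we have the identity
$$h:=\tilde k+\alpha\bar b\,k=\frac{(\theta-\alpha)+\alpha(1-\bar\alpha\theta)}{z-a}=\frac{(1-|\alpha|^2)\,\theta}{z-a},$$
which shows that $\|h\|^2=D(1-|\alpha|^2)$. Since $\varphi$ is a symbol of $R_a$,
$$\langle\varphi f,h\rangle=\langle R_af,\tilde k\rangle+\bar\alpha\,\langle R_a(bf),k\rangle=f(a)=\|f\|^2. \tag{1}$$
By Cauchy–Schwarz, $\|f\|\le\|\varphi\|_\infty\|h\|$. Square this and divide by $D$. ∎

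**Lemma 2.** *If the restriction of $|\theta|$ to a hyperbolic geodesic has a local maximum at $a$, then $q(a)^2\le 1/2$.*

*Proof.* The hyperbolic derivative is invariant under automorphisms of $\mathbb D$. We may therefore assume that $a=0$, that the geodesic is $(-1,1)$, and that $\alpha=\theta(0)\ge0$. In fact $\alpha>0$, since $\theta$ cannot vanish on an interval. Put
$$F=\frac{\alpha-\theta}{1-\alpha\theta}=c_1z+c_2z^2+\cdots.$$
Then $|c_1|=q(0)$, and the Schwarz–Pick lemma applied to $F/z$ gives $|c_2|\le1-|c_1|^2$.

Since $\theta=(\alpha-F)/(1-\alpha F)$, the inequality $|\theta|\le\alpha$ is equivalent to $(1+\alpha^2)|F|^2\le2\alpha\operatorname{Re}F$. As $0<2\alpha\le1+\alpha^2$, it follows that
$$|F(x)|^2\le\operatorname{Re}F(x)\qquad\text{for all small real }x.$$
The terms of order $x$ give $\operatorname{Re}c_1=0$. The terms of order $x^2$ then give $|c_1|^2\le\operatorname{Re}c_2\le1-|c_1|^2$. ∎

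Efraimidis and Gumenyuk [5] use a similar second-order test along geodesics, with the same coefficient inequality, for other families of level sets.

**Proof of (ii)⇒(iii).** This is the standard argument from [3]. Under (ii), the bounded map $\varphi\mapsto A_\varphi$ from $L^\infty$ to the Banach space $\mathcal T(\theta)$ is onto. The open mapping theorem gives a constant $C$ with $\beta(A)\le C\|A\|$ for all $A\in\mathcal T(\theta)$. Since $\|R_a\|=1$, we get $B\le C$.

**Proof of (iii)⇒(iv).** Suppose that a geodesic segment with endpoints in $\Omega_r$ is not contained in $\Omega_r$. Then the maximum of $|\theta|$ on the segment is attained at an interior point $a$, and $|\theta(a)|\ge r$. By the two lemmas,
$$\tfrac12\le1-q(a)^2\le B^2(1-r^2).$$
So $\Omega_r$ is hyperbolically convex whenever $1-r^2<1/(2B^2)$.

**Proof of (iv)⇒(i).** Hyperbolically convex sets are connected. ∎

## 3. An elementary proof of (i)⇒(ii)

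We follow the majorant strategy of [2, Section 7]. The majorant there is obtained using Clark measures and theorems of Aleksandrov and Cohn. Here it comes from the mean value property and two classical facts (see [6]).

- **The Hardy–Littlewood maximal theorem.** If $U\in H^1$ and $U^*(\xi)=\sup_{0\le t<1}|U(t\xi)|$, then $\|U^*\|_1\le C_0\|U\|_1$, with $C_0$ absolute.

- **The reflection principle.** A function that is bounded and analytic on the inner side of an open arc of $\mathbb T$, and has real boundary values almost everywhere on that arc, extends analytically across it. The extension takes conjugate values at $z$ and $1/\bar z$.

Fix $r$ such that $\Omega_r$ is connected. Let $W$ be the closure of the union of the segments $[0,w]$, $w\in\Omega_r$. Then $W$ is compact and starlike about $0$, and $|\theta|\ge r$ on $\mathbb D\setminus W$.

**Lemma 3.** *There is $\rho<1$ such that $|\theta|\le\rho$ on $W\cap\mathbb D$. Moreover, $m(W\cap\mathbb T)=0$.*

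Estimates of this kind are known and can be derived from Hall's lemma; compare [9]. We use the reflection trick from the classical proof of Lindelöf's theorem.

*Proof.* Join $0$ to one point of $\Omega_r$ by a segment. Since $\Omega_r$ is connected, there is $\rho\in(0,1)$ such that every $w\in\Omega_r$ can be reached from $0$ by a path $\gamma$ in $\mathbb D$ on which $|\theta|\le\rho^2$.

Fix such a $w\ne0$, and rotate so that $w>0$. Let $\Gamma$ be the closed curve that goes out along $\gamma$ and returns along its mirror image in the real axis. The analytic function $G(z)=\theta(z)\overline{\theta(\bar z)}$ satisfies $|G|\le\rho^2$ on $\Gamma$.

If $x\in(0,w)$ is not on $\Gamma$, then $\arg(z-x)$ changes by the same odd multiple of $\pi$ along each half of $\Gamma$. Thus $x$ lies in a bounded component of $\mathbb C\setminus\Gamma$, and this component has closure in $\mathbb D$. By the maximum principle, $|\theta(x)|^2=|G(x)|\le\rho^2$ for all $x\in[0,w]$. The first assertion follows by continuity.

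If $\zeta\in W\cap\mathbb T$, then $|\theta|\le\rho$ on the whole radius to $\zeta$. Since $\theta$ is inner, such points form a null set. ∎

Now let
$$X=\{u\in L^\infty:\ \theta u\in zH^\infty\ \text{ and }\ \theta\bar u\in zH^\infty\}.$$
This linear space is closed under complex conjugation. It contains $f\bar g$ for all $f,g\in K_\theta\cap H^\infty$, because $\theta f\bar g=zf\tilde g$.

**Lemma 4.** *There is a constant $C_\theta$ such that for every real $u\in X$ there is $M\in X$ with $M\ge|u|$ and $\|M\|_1\le C_\theta\|u\|_1$.*

*Proof.* Assume $u\ne0$, and put $U=\theta u\in H^\infty$. By Lemma 3 we can choose $\varepsilon\in(0,1)$ so small that the set $E=\{\xi\in\mathbb T:\operatorname{dist}(\xi,W)<2\varepsilon\}$ satisfies $\|u\|_\infty m(E)\le\|u\|_1$. The function
$$v=r^{-1}U^*+\|u\|_\infty\mathbf 1_E$$
is bounded, and $\|v\|_1\le(C_0/r+1)\|u\|_1$. For $\zeta\in\mathbb T$ set
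$$\delta(\zeta)=\max\{\operatorname{dist}(\zeta,W),\varepsilon\},\qquad J(\zeta)=\{\xi\in\mathbb T:|\xi-\zeta|<\delta(\zeta)/2\}.$$
The function $\delta$ is $1$-Lipschitz, and $\varepsilon\le\delta\le1$.

*Step 1: a local bound for $u$.* We claim that for almost every $\zeta$,
$$|u(\zeta)|\le\frac{16}{\delta(\zeta)}\int_{J(\zeta)}v\,dm. \tag{2}$$
If $\operatorname{dist}(\zeta,W)<\varepsilon$, this holds because $J(\zeta)\subset E$ and $m(J(\zeta))\ge\delta(\zeta)/(2\pi)$.

Otherwise the disk $\Delta=\{|z-\zeta|<\delta(\zeta)\}$ misses $W$. Then $U/\theta$ is bounded and analytic on $\Delta\cap\mathbb D$, with real boundary values $u$ on $\Delta\cap\mathbb T$. It extends by reflection to all of $\Delta$, since $|1/\bar z-\zeta|\le|z-\zeta|$ for $|z|\ge1$. At a point $t\xi\in\Delta$, where $\xi\in\mathbb T$ and $0<t\ne1$, the extension has modulus at most $U^*(\xi)/r\le v(\xi)$.

Put $s=\delta(\zeta)/4$. If $|t\xi-\zeta|<s$, then $|t-1|<s$ and $\xi\in J(\zeta)$. The area mean value property on the disk $\{|z-\zeta|<s\}$ therefore gives
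$$|u(\zeta)|\le\frac{2\pi}{\pi s^2}\int_{1-s}^{1+s}t\,dt\int_{J(\zeta)}v\,dm=\frac4s\int_{J(\zeta)}v\,dm,$$
which is (2).

*Step 2: a lower bound for kernels.* For $\xi\in\mathbb T$ choose $w(\xi)\in W$ measurably with $|w(\xi)-\xi|\le2\delta(\xi)$. For instance, take the first nearest point in a fixed finite $\varepsilon$-net of $W$. The point $a=a(\xi)=(1-\delta(\xi))w(\xi)$ lies in $W\cap\mathbb D$ and satisfies
$$|\theta(a)|\le\rho,\qquad 1-|a|\ge\delta(\xi)\ge\varepsilon,\qquad |a-\xi|\le3\delta(\xi).$$
In particular, the normalized kernels $e_\xi=k_a/\|k_a\|$ are uniformly bounded on $\mathbb T$.

If $\xi\in J(\zeta)$, then $\delta(\zeta)/2\le\delta(\xi)\le3\delta(\zeta)/2$, so $|\zeta-a|\le5\delta(\zeta)$. Hence
$$|e_\xi(\zeta)|^2=\frac{|1-\overline{\theta(a)}\theta(\zeta)|^2}{1-|\theta(a)|^2}\cdot\frac{1-|a|^2}{|\zeta-a|^2}\ge\frac{(1-\rho)^2}{50\,\delta(\zeta)}. \tag{3}$$

*Step 3: the majorant.* Define
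$$M(\zeta)=\frac{800}{(1-\rho)^2}\int_{\mathbb T}v(\xi)\,|e_\xi(\zeta)|^2\,dm(\xi).$$
This function is bounded, and $M\ge|u|$ by (2) and (3). Each $|e_\xi|^2$ belongs to $X$, which is defined by the vanishing of Fourier coefficients. Fubini's theorem thus gives $M\in X$ and
$$\|M\|_1=\frac{800}{(1-\rho)^2}\|v\|_1\le\frac{800\,(C_0/r+1)}{(1-\rho)^2}\,\|u\|_1.\qquad∎$$

**Proof of (i)⇒(ii).** This concluding argument follows [2]. Let $A=A_\varphi\in\mathcal T(\theta)$ with $\varphi\in L^2$, and put $L(u)=\int\varphi u\,dm$ for $u\in X$.

First let $u\in X$ be nonnegative and nonzero. We use Dyakonov's version of the Fejér–Riesz argument (see [2, Proposition 4.1]). Factor $\theta u=zIg^2$, with $I$ inner and $g\in H^\infty$ outer. Then $u=|g|^2$. Dividing $\theta g\bar g=zIg^2$ by $zg$ gives $\tilde g=Ig\in H^2$, so $g\in K_\theta$. Therefore
$$|L(u)|=|\langle Ag,g\rangle|\le\|A\|\int u\,dm.$$

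For real $u\in X$, apply this to $M+u$ and $M-u$, with $M$ from Lemma 4. We obtain
$$|L(u)|\le\|A\|\,\|M\|_1\le C_\theta\|A\|\,\|u\|_1.$$
Taking real and imaginary parts gives $|L(u)|\le2C_\theta\|A\|\,\|u\|_1$ for all $u\in X$.

By the Hahn–Banach theorem there is $\psi\in L^\infty$ such that $L(u)=\int\psi u\,dm$ on $X$. With $u=f\bar g$, this says that $\langle Af,g\rangle=\langle A_\psi f,g\rangle$ for all $f,g\in K_\theta\cap H^\infty$. Hence $A=A_\psi$. This completes the proof of the Theorem. ∎

## 4. The quantitative bound

Ma [8, Theorem 1.2] also proves that, for an absolute constant $c>0$,
$$\beta(R_a)\ge\frac{c}{t\log(e/t)}\qquad\text{if }\ |\theta(a)|=e^{-t},\quad 0<t\le\tfrac12,\quad q(a)\le\tfrac12. \tag{4}$$
We did not need this estimate, but it too follows from identity (1).

**Proposition.** *For every $a\in\mathbb D$, with $\alpha=\theta(a)$,*
$$1-q(a)\le\beta(R_a)\,\Lambda(\alpha),\qquad\text{where}\quad\Lambda(\alpha)=(1-|\alpha|^2)\int_{\mathbb T}\frac{dm(\xi)}{|\xi-\alpha|}.$$

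*Proof.* Keep the notation of Lemma 1, and let $p_a=(1-|a|^2)/|z-a|^2$ be the Poisson kernel. On $\mathbb T$ we have $|f|\le(1+q(a))|k|$ and $|kh|=D\,|1-\bar\alpha\theta|\,p_a$. So (1) gives
$$1-q(a)\le\|\varphi\|_\infty\int_{\mathbb T}|1-\bar\alpha\theta|\,p_a\,dm.$$
The map $\theta$ carries $p_a\,dm$ to $p_\alpha\,dm$, since $\int\theta^np_a\,dm=\alpha^n$ for all $n\ge0$. The last integral therefore equals $\Lambda(\alpha)$. Take the infimum over $\varphi$. ∎

Let $|\alpha|=e^{-t}$. The formula $|e^{ix}-e^{-t}|^2=(1-e^{-t})^2+4e^{-t}\sin^2(x/2)$ shows that $\Lambda(\alpha)\le Ct\log(e/t)$ for $0<t\le1/2$, with $C$ absolute. This proves (4).

The same formula gives $\Lambda(\alpha)\sim\frac2\pi t\log(1/t)$ as $t\to0$. For $\theta(z)=(e^{-t}-z^2)/(1-e^{-t}z^2)$ we have $q(0)=0$, and Ma computes $\beta(R_0)\sim\pi/(2t\log(1/t))$ [8, Proposition 6.1]. So the Proposition is asymptotically sharp, including its constant.
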